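\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\#\mathrm{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PM}{\operatorname{pm}}

\begin{document}
\title[Counting the points of a Springer fiber]
{Counting the points of a Springer fiber is \#P-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any fixed finite field, we prove that it is $\sP$-complete to count the
points of a Springer fiber of type $A$ or, equivalently, the triangular matrices
of a given Jordan type (Kirillov's problem). The same holds for the Betti numbers
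of these fibers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu=(\mu_1\geq\dots\geq\mu_\ell\geq 0)$ be a partition of $n$ and let $e_\mu$
be a nilpotent $n\times n$ matrix with Jordan blocks of sizes $\mu_i$. The Springer
fiber $\cB_\mu$ consists of the complete flags stable under $e_\mu$. It has dimension
$d_\mu=\sum_i(i-1)\mu_i$, and it is paved by affine spaces whose dimensions do not
depend on the ground field (cf. [S]).

\begin{definition}
Put
\[
G_\mu(q):=\sum_k \dim H^{2k}(\cB_\mu(\C),\Q)\,q^k .
\]
This is the Green polynomial of the split torus of $GL_n$, and
$G_\mu(q)=\#\cB_\mu(\F_q)$ when $q$ is a prime power. For such $q$, let $T_\mu(q)$ be
the number of strictly upper triangular matrices over $\F_q$ of Jordan type $\mu$.
\end{definition}

Counting the $g\in GL_n(\F_q)$ for which $g^{-1}e_\mu g$ is upper triangular gives
\begin{equation}\label{e1}
(q-1)^nq^{\binom n2}\,G_\mu(q)=
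T_\mu(q)\,q^{n+2d_\mu}\prod_{j\geq1}\prod_{i=1}^{m_j}(1-q^{-i}).
\end{equation}
Here $m_j$ is the number of parts equal to $j$, and the factor multiplying $T_\mu(q)$
is the order of the centralizer of $e_\mu$ (cf. [M, II (1.6)]).

The problem of determining $T_\mu(q)$ goes back to Kirillov [K]. It has been solved
by recursions and by sums with exponentially many terms, but no efficiently
computable formula valid for all $\mu$ has been found (see Remark~\ref{rem}). We show
that none exists, unless every function in $\sP$ is computable in polynomial time.

Partitions are given in unary, so that `polynomial' means polynomial in $n$. Hardness
refers to polynomial time Turing reductions. Elements of a fixed number field are
given by their coordinates in a fixed basis over $\Q$.

\begin{theorem}\label{main}
Fix an algebraic integer $q$. If $q\in\{-1,0,1\}$, then $\mu\mapsto G_\mu(q)$ is
computable in polynomial time. For every other $q$ this function is $\sP$-hard, even
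on partitions with distinct parts.

In particular, for each prime power $q$, the functions
\[
\mu\mapsto\#\cB_\mu(\F_q)\qquad\text{and}\qquad\mu\mapsto T_\mu(q)
\]
are $\sP$-complete. So is the function
$(\mu,k)\mapsto\dim H^{2k}(\cB_\mu(\C),\Q)$.
\end{theorem}

\section{Proof of the Theorem}

We let $\mu$ tend to infinity along a ray. The coefficients in the asymptotic
expansion of $G_\mu(q)$, suitably normalized, are rational functions of the direction
of the ray. They can therefore be continued to directions that do not come from
partitions, and in some of these directions they count perfect matchings.

Let $q\in\C^*$ and $t=q^{-1}$. In the variables $y=(y_1,\dots,y_\ell)$, set
\[
D(y)=\prod_{i<j}(y_i-ty_j),\qquad
\Delta(y)=\prod_{i<j}\frac{y_i-y_j}{y_i-ty_j}.
\]
Square brackets denote the coefficient of a monomial. The first lemma is classical.

\begin{lemma}\label{lemma1}
If $\Delta$ is expanded in powers of the $y_j/y_i$, $i<j$, then
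\[
q^{-d_\mu}G_\mu(q)=[y^\mu]\;\Delta(y)\,(y_1+\dots+y_\ell)^n .
\]
\end{lemma}

\begin{proof}
Both sides are polynomials in $t$, so we may take $q$ to be a prime power. Then
$G_\mu(q)$ counts the composition series of an $\F_q[[X]]$-module of type $\mu$. By
[M, III (3.4)], the left side is the coefficient of the Hall--Littlewood function
$P_\mu(x;t)$ in $p_1^n$. This coefficient is $\langle p_1^n,Q_\mu\rangle$, for the
scalar product of [M, III.4]. By [M, III (2.15)],
\[
Q_\mu=[y^\mu]\;\Delta(y)\prod_i\sum_{r\geq0}q_r\,y_i^r .
\]
The products $q_\lambda$ of the one-row functions $q_r$ are dual to the monomial
symmetric functions. Hence $p_1^n$ pairs with $\prod_i\sum_rq_ry_i^r$ to give
$(y_1+\dots+y_\ell)^n$.
\end{proof}

Let $\gamma,\alpha\in\C^\ell$ and let $\eps$ be an indeterminate. Define a linear map
$E=E_{\gamma,\alpha}:\C[y]\to\C[\eps]$ by
\[
E(y^b)=\prod_{i=1}^\ell\ \prod_{k=0}^{b_i-1}\bigl(\gamma_i+\eps(\alpha_i-k)\bigr).
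\]
With $\theta_i=y_i\,\partial/\partial y_i$, one checks on monomials that
\begin{equation}\label{e2}
E\bigl((y_i-\gamma_i)f\bigr)=\eps\,E\bigl((\alpha_i-\theta_i)f\bigr).
\end{equation}

\begin{lemma}\label{lemma2}
The expression $E((y-\gamma)^b)$ is a polynomial in $\gamma,\alpha,\eps$. It has degree
at most $|b|$ in $(\gamma,\alpha)$, it has degree at most $|b|$ in $\eps$, and it is
divisible by $\eps^{\lceil|b|/2\rceil}$.

Consequently, applying $E$ termwise to the Taylor series at $\gamma$ defines
$E(f)\in\C[[\eps]]$ for every rational function $f$ regular at $\gamma$. This series
has constant term $f(\gamma)$, and \eqref{e2} remains valid.
\end{lemma}

\begin{proof}
The expression is a product over $i$, so we may assume $\ell=1$. By \eqref{e2}, the
quantities $M_k=E((y-\gamma)^k)$ satisfy
\[
M_0=1,\qquad M_{k+1}=\eps\bigl((\alpha-k)M_k-k\gamma M_{k-1}\bigr),
\]
and the first assertions follow by induction. Identity \eqref{e2} extends because
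$\theta_i$ lowers the order of vanishing at $\gamma$ by at most one.
\end{proof}

When $D(\gamma)\neq0$, we write
\[
E_{\gamma,\alpha}(\Delta)=\sum_{m\geq0}g_m(\gamma,\alpha)\,\eps^m .
\]
Only the derivatives $\partial^b\Delta$ with $|b|\leq2m$ contribute to $g_m$. For these,
$D^{2m+1}\partial^b\Delta$ is a homogeneous polynomial of degree
$(2m+1)\binom\ell2-|b|$, or zero. Therefore
\begin{equation}\label{e3}
F_m(\gamma,\alpha):=D(\gamma)^{2m+1}g_m(\gamma,\alpha)
\end{equation}
is a polynomial in $(\gamma,\alpha)$ of degree at most $(2m+1)\binom\ell2$.

For strictly decreasing $\gamma$, the number $g_m(\gamma,\alpha)$ can be recovered to
exponential precision from Springer fibers of polynomial size.

\begin{lemma}\label{lemma3}
There is an absolute constant $K_0$ with the following property. Let $|q|\geq1$, let
$N\geq\max(2,\ell,m)$ and $K\geq\max(K_0,N^3)$ be integers, and let
$\gamma,\alpha\in\Z^\ell$ satisfy
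\[
N\geq\gamma_1>\dots>\gamma_\ell\geq1,\qquad|\alpha_i|\leq N .
\]
Then the vectors $\mu(j)=jK^7\gamma+\alpha$, $1\leq j\leq2K$, are partitions with distinct
parts. Moreover, there are rational numbers $r_j$, computable in time polynomial in
$K$, such that
\[
\Bigl|\,g_m(\gamma,\alpha)-\sum_{j=1}^{2K}r_j\,q^{-d_{\mu(j)}}G_{\mu(j)}(q)\Bigr|
\leq2^{-K}.
\]
\end{lemma}

\begin{proof}
All implied constants below are absolute. Put $S=K^7$, $s=jS$ and
$\mu=s\gamma+\alpha$. As $s>2N$, the entries of $\mu$ are positive and strictly
decreasing. On the torus $|y_i|=\gamma_i$, with its invariant probability measure,
consider the function
\[
W(y)=\prod_i\frac{\mu_i!\;e^{sy_i}}{(sy_i)^{\mu_i}} .
\]
For a polynomial $f$ we have $\int fW=E(f)|_{\eps=1/s}$, as is seen on monomials. The
expansion of $\Delta$ in Lemma~\ref{lemma1} converges on the torus, since
$|ty_j/y_i|<1$ there. As $\Delta$ is homogeneous of degree zero, that lemma gives
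\begin{equation}\label{e4}
I_j:=\int\Delta W=\frac{\prod_i\mu_i!}{|\mu|!}\;q^{-d_\mu}G_\mu(q).
\end{equation}

Let $A$ be the Taylor polynomial of $\Delta$ at $\gamma$ of degree $2K-1$, and let
$\Pi(\eps)=E(A)$. By Lemma~\ref{lemma2}, $\Pi$ has degree less than $2K$. Since $m<K$,
its coefficient of $\eps^m$ is $g_m(\gamma,\alpha)$. We estimate
\[
I_j-\Pi(1/s)=\int(\Delta-A)W
\]
by bounding both factors in terms of $r=\max_i|y_i-\gamma_i|$.

On the torus, and also on the polydisc $r\leq1/4$, each factor of $\Delta$ has
numerator at most $3N$ and denominator at least $1/2$ in absolute value. Thus
$|\Delta|\leq C:=(6N)^{N^2}$ on both sets. By Cauchy's inequality, the homogeneous part
of degree $k$ of the Taylor series is bounded by $C(4r)^k$. If $r\leq1/8$, summing the
tail gives $|\Delta-A|\leq2C(4r)^{2K}$. If $r>1/8$, then
$(4r)^k\leq2^{-k}(8r)^{2K}$ for $k<2K$, so $|A|\leq2C(8r)^{2K}$. Hence, on the whole torus,
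\begin{equation}\label{e5}
|\Delta-A|\leq3C(8r)^{2K}.
\end{equation}

Next, put $R_i=s\gamma_i$, so that $\mu_i=R_i+\alpha_i\leq K^9$. The inequalities
$k!\leq e\sqrt k\,(k/e)^k$ and $\log(1+u)\leq u$ give
\[
\mu_i!\,e^{R_i}R_i^{-\mu_i}\leq e\sqrt{\mu_i}\;e^{\alpha_i^2/R_i}\leq K^5
\]
for $K\geq64$. On the torus,
$\operatorname{Re}y_i=\gamma_i-|y_i-\gamma_i|^2/(2\gamma_i)$. Therefore
\begin{equation}\label{e6}
|W|\leq K^{5N}e^{-sr^2/(2N)} .
\end{equation}
The maximum of $r^{2K}e^{-sr^2/(2N)}$ over $r\geq0$ is $(2NK/(es))^K\leq K^{-5K}$. Also,
$C$ and $K^{5N}$ are $e^{O(K)}$, because $K\geq N^3$. From \eqref{e5} and \eqref{e6} we get
\begin{equation}\label{e7}
|I_j-\Pi(1/(jS))|\leq K^{-5K}e^{O(K)} .
\end{equation}

The polynomial $X^{2K}\Pi(1/(SX))$ has degree at most $2K$ and vanishes at $0$. Its
coefficient of $X^{2K-m}$ is $S^{-m}g_m(\gamma,\alpha)$. If $L_0,\dots,L_{2K}$ are the
Lagrange polynomials for the nodes $0,\dots,2K$, it follows that
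\[
g_m(\gamma,\alpha)=\sum_{j=1}^{2K}S^m j^{2K}\bigl([X^{2K-m}]L_j\bigr)\,\Pi(1/(jS)).
\]
The coefficients of $L_j$ are at most $(2K+1)!$ in absolute value, and
$S^m=e^{O(K)}$. So the weights in this sum are bounded by $K^{4K}e^{O(K)}$. By
\eqref{e7}, replacing each $\Pi(1/(jS))$ by $I_j$ changes the sum by at most
$K^{-K}e^{O(K)}$, which is at most $2^{-K}$ for $K\geq K_0$. Formula \eqref{e4} now
provides the numbers $r_j$.
\end{proof}

We next evaluate $g_m$ at vectors $\gamma$ whose entries coincide in pairs. Let
$\ell=2m$, and divide $\{1,\dots,\ell\}$ into $m$ pairs $c=\{i_c<j_c\}$, called
\emph{chords}. Give the left ends the sign $\varsigma_{i_c}=-1$ and the right ends the
sign $\varsigma_{j_c}=1$. Let $V(y)$ be the product of the $y_i-y_j$, $i<j$, for which
$\{i,j\}$ is not a chord. We work in the commutative algebra with one generator $x_c$
for each chord and relations $x_c^2=0$.

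\begin{lemma}\label{lemma4}
Assume that $D(\gamma)\neq0$ and that, for each chord $c$,
\[
\gamma_{i_c}=\gamma_{j_c}=z_c,\qquad\alpha_{i_c}=a_c,\qquad\alpha_{j_c}=0 .
\]
Put $\tilde\gamma_i=z_c(1+\varsigma_ix_c)$ for $i\in c$. Then
\[
g_m(\gamma,\alpha)=\frac{V(\gamma)}{D(\gamma)}\,\Phi(\gamma,\alpha),\quad\text{where}\quad
\Phi(\gamma,\alpha)=\Bigl[\prod_cx_c\Bigr]\;
\frac{D(\gamma)}{D(\tilde\gamma)}\prod_c(1+a_cx_c).
\]
\end{lemma}

\begin{proof}
Let $f=V/D$, so that $\Delta=f\prod_c(y_{i_c}-y_{j_c})$, and let
$\delta_c=\theta_{j_c}-\theta_{i_c}$. By \eqref{e2}, for any $h$ regular at $\gamma$,
\[
E\bigl((y_{i_c}-y_{j_c})h\bigr)=\eps\,E\bigl((a_c+\delta_c)h\bigr).
\]
Different chords involve disjoint variables, so we may apply this to one chord after
another. We obtain $E(\Delta)=\eps^mE\bigl(\prod_c(a_c+\delta_c)f\bigr)$, whence
\[
g_m(\gamma,\alpha)=\Bigl(\prod_c(a_c+\delta_c)f\Bigr)(\gamma).
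\]
Taylor's formula gives $f(\tilde\gamma)=\bigl(\prod_c(1+x_c\delta_c)f\bigr)(\gamma)$.
Thus $g_m(\gamma,\alpha)$ is the coefficient of $\prod_cx_c$ in
$f(\tilde\gamma)\prod_c(1+a_cx_c)$. Finally, $V$ is symmetric in the two variables of
each chord. Hence $V(\tilde\gamma)$ is even in each $x_c$, and so equals $V(\gamma)$.
\end{proof}

\vskip1ex
\noindent
{\bf Proof of the theorem.}
We have $G_\mu(0)=1$, as $\cB_\mu$ is connected, and $G_\mu(1)=n!/\prod_i\mu_i!$ by
Lemma~\ref{lemma1}. For $q=-1$, make $\ell$ even by appending a zero part if necessary.
By Schur's identity (cf. [M, III.8]), $\Delta$ is then the Pfaffian of
$\bigl((y_i-y_j)/(y_i+y_j)\bigr)$. By Lemma~\ref{lemma1}, $(-1)^{d_\mu}G_\mu(-1)/n!$ is the
Pfaffian of the skew matrix with entries
\[
[y_i^{\mu_i}y_j^{\mu_j}]\;\frac{y_i-y_j}{y_i+y_j}\,e^{y_i+y_j}\qquad(i<j).
\]
Each entry is a sum of $\mu_j+1$ explicit terms. This proves the first assertion.

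Now let $q\notin\{-1,0,1\}$. Its norm is a nonzero integer, so we can embed $\Q(q)$ in
$\C$ in such a way that $|q|\geq1$. By Valiant's theorem [V], it is $\sP$-complete to
compute the number $\PM(\Gamma)$ of perfect matchings of a simple graph $\Gamma$. We
compute this number in polynomial time from values $G_\mu(q)$.

Let $\Gamma$ have vertex set $\mathcal V$, linearly ordered, and edge set $\mathcal E$.
Put $m=\#\mathcal V+\#\mathcal E$ and $\ell=2m$. Divide $\{1,\dots,\ell\}$ into consecutive
intervals, one of size $\deg v+2$ for each vertex $v$, in the given order. The two ends
of the interval of $v$ form a chord, which we also call $v$. For each edge $e=uv$, form
a chord $e$ from an interior point of the interval of $u$ and an interior point of the
interval of $v$, using every interior point once.

Fix an integer $z\geq2$ with $z\neq q$. Define $\gamma^0$ as in Lemma~\ref{lemma4} by
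$z_v=1$ for vertices and $z_e=z$ for edges. For $z',z''\in\{1,z\}$ we have
$z'-tz''\neq0$, so $D(\gamma^0)\neq0$. Put
\[
\beta(z',z'')=\frac{z'}{z'-tz''},\qquad
\kappa(z',z'')=\beta(1-\beta)=-\frac{tz'z''}{(z'-tz'')^2}.
\]
A pair $i<j$ with $i\in c$ and $j\in c'$ contributes to
$D(\tilde\gamma^0)/D(\gamma^0)$ the factor
\[
1+\varsigma_i\beta\,x_c+\varsigma_j(1-\beta)\,x_{c'},\qquad\beta=\beta(z_c,z_{c'}).
\]
Since $-\log(1+a+b)=-a-b+ab$ when $a^2=b^2=0$, we get
\[
\frac{D(\gamma^0)}{D(\tilde\gamma^0)}
=\exp\Bigl(\sum_c\lambda_cx_c+\sum_{\{c,c'\}}w_{cc'}\,x_cx_{c'}\Bigr),
\]
the second sum being over unordered pairs of distinct chords. Each $\lambda_c$ is an
integer combination of $1$ and the four numbers $\beta(z',z'')$, with coefficients
$O(\ell)$. As the four products $\varsigma_i\varsigma_j$, $i\in c$, $j\in c'$, add up to
zero, we have
\[
w_{cc'}=\chi(c,c')\bigl(\kappa(z_c,z_{c'})-\kappa(z_{c'},z_c)\bigr),
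\]
where
\[
\chi(c,c')=\sum_{\substack{i\in c,\ j\in c'\\ i<j}}\varsigma_i\varsigma_j
=-\sum_{\substack{j\in c'\\ i_c<j<j_c}}\varsigma_j .
\]
Thus $w_{cc'}=0$ for two vertices, for two edges, and for a vertex and an edge not
containing it. For an edge $e=uv$ with $u<v$, we have $w_{ue}=w$ and $w_{ve}=-w$, where
\[
w=\kappa(1,z)-\kappa(z,1)=\frac{tz(1-t^2)(1-z^2)}{(z-t)^2(1-tz)^2}\neq0 .
\]

Let $b_v$ be the number of neighbors of $v$ larger than $v$ minus the number of those
smaller than $v$. Define $\alpha^0$ as in Lemma~\ref{lemma4} by
\[
a_e=w-\lambda_e,\qquad a_v=-b_v-\lambda_v .
\]
Writing every edge as $e=uv$ with $u<v$, we find that $\Phi(\gamma^0,\alpha^0)$ is the
coefficient of $\prod_cx_c$ in
\[
\exp\Bigl(-\sum_vb_vx_v+w\sum_{e=uv}x_e(1+x_u-x_v)\Bigr).
\]
Take first the coefficient of $\prod_ex_e$, and then use the identity
\[
1+x_u-x_v=(1+x_ux_v)\exp(x_u-x_v).
\]
The exponentials cancel by the choice of $b_v$, and we are left with
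\begin{equation}\label{e8}
\Phi(\gamma^0,\alpha^0)
=w^{\#\mathcal E}\,\Bigl[\prod_vx_v\Bigr]\prod_{uv\in\mathcal E}(1+x_ux_v)
=w^{\#\mathcal E}\,\PM(\Gamma).
\end{equation}

It remains to reach the point $(\gamma^0,\alpha^0)$ from the points allowed in
Lemma~\ref{lemma3}. Let $\omega=(\omega_1,\dots,\omega_6)$ list the numbers $1$, $w$ and the
four $\beta(z',z'')$. By construction, $\alpha^0=\sum_k\omega_k\alpha^{(k)}$ for explicit
vectors $\alpha^{(k)}\in\Z^\ell$ with entries $O(\ell)$. Number the chords from $1$ to
$m$. Let $\gamma^1_i$ be the number of the chord containing $i$, and let
$\rho=(\ell,\ell-1,\dots,1)$. By \eqref{e3},
\[
H(\sigma,\tau,\upsilon_1,\dots,\upsilon_6):=
F_m\Bigl(\gamma^0+\sigma\gamma^1+\tau\rho,\ \sum_k\upsilon_k\alpha^{(k)}\Bigr)
\]
is a polynomial in eight variables of degree at most $d:=(2m+1)\binom\ell2$.

For $\gamma=\gamma^0+\sigma\gamma^1$, Lemma~\ref{lemma4} gives
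\[
H(\sigma,0,\omega)=V(\gamma)\,D(\gamma)^{2m}\,\Phi(\gamma,\alpha^0).
\]
The last factor is a rational function of $\sigma$ regular at $0$. The first is a
nonzero polynomial in $\sigma$, because $\gamma^1$ takes different values on different
chords. If $v_0\sigma^\nu$ is its lowest term, then \eqref{e8} yields
\begin{equation}\label{e9}
[\sigma^\nu]\,H(\sigma,0,\omega)=v_0\,D(\gamma^0)^{2m}\,w^{\#\mathcal E}\,\PM(\Gamma).
\end{equation}

Interpolate $H$ on the grid of integer points
\[
0\leq\sigma,\upsilon_k\leq d,\qquad z+md\leq\tau\leq z+md+d .
\]
The entries of $\gamma^0+\sigma\gamma^1$ lie between $1$ and $z+md$ on this grid. So each
of its $(d+1)^8$ points $p$ gives integer vectors $\gamma(p),\alpha(p)$ with $\gamma(p)$
positive and strictly decreasing. All their entries are bounded in absolute value by
some integer $N\geq\max(2,\ell)$ that is polynomial in $m$. Lagrange's formula, together with
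\eqref{e3} and \eqref{e9}, gives an identity
\[
\PM(\Gamma)=\sum_pc_p\,g_m(\gamma(p),\alpha(p))
\]
whose coefficients $c_p\in\Q(q)$ are computable in time polynomial in $m$. In
particular, $\sum_p|c_p|\leq2^L$ for an integer $L$ polynomial in $m$.

Apply Lemma~\ref{lemma3} to each term, with $K=\max(K_0,N^3,L+2)$. This uses
polynomially many values $G_\mu(q)$, where $\mu$ has distinct parts and polynomial size.
It produces an element of $\Q(q)$ within $1/4$ of the integer $\PM(\Gamma)$. Evaluating
this element numerically and rounding, we obtain $\PM(\Gamma)$. Hence
$\mu\mapsto G_\mu(q)$ is $\sP$-hard.

For a prime power $q$, the hardness of $T_\mu(q)$ follows from \eqref{e1}. The Betti
numbers are hard because $G_\mu(2)$ is computed from $d_\mu+1$ of them. The functions
$T_\mu(q)$ and $\#\cB_\mu(\F_q)$ lie in $\sP$, since the Jordan type of a matrix, and the
stability of a flag written in reduced echelon form, can be tested in polynomial time.
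Finally, the paving of [S] gives
\begin{equation}\label{e10}
G_\mu(q)=\sum_{i:\,\mu_i>0}q^{i-1}G_{\mu^{(i)}}(q),
\end{equation}
where $\mu^{(i)}$ is obtained by lowering $\mu_i$ by one and sorting. So the coefficient
of $q^k$ in $G_\mu$ counts the sequences $(i_1,\dots,i_n)$ of successive choices in
\eqref{e10} with $\sum_j(i_j-1)=k$. Thus the Betti numbers lie in $\sP$ as well. \qed

\begin{remark}\label{rem}
(1) Borodin [B] gave a recursion for $T_\mu(q)$, and Yip [Y] expressed it as a sum over
rook placements. Fuchs and Kirillov [FK] studied its divisibility by $q$ and $q-1$ and
its stabilization when parts equal to $1$ are added. For the Betti numbers, see the
inversion statistics of Tymoczko [T] and Fresse [F]. The recursion \eqref{e10} computes
$G_\mu$ in time $e^{O(\sqrt n)}$, and also in time $n^{O(\ell)}$. Unless all of $\sP$ is
computable in polynomial time, Theorem~\ref{main} rules out a general formula by sums,
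products, determinants or Pfaffians of polynomial size with efficiently computable
entries.

(2) The closest hardness results known to us are those of Narayanan [N], for Kostka
numbers with binary input, and of Hepler [H] and Ikenmeyer, Pak and Panova [IPP], for
the characters of $S_n$. There the instance is a pair of partitions. Here it is a single
partition, and the corresponding number for $S_n$, which is the top Betti number of
$\cB_\mu$, is given by the hook length formula. We know of no earlier hardness result
for $G_\mu$ or $T_\mu$. Reductions by interpolation go back to Valiant, and
Theorem~\ref{main} has the form of the dichotomy of Jaeger, Vertigan and Welsh [JVW] for
the Tutte polynomial. Lemma~\ref{lemma3} is a saddle point expansion followed by
Richardson extrapolation.

(3) Hall polynomials depend only on the size of the residue field (cf. [M, II.4]). So
for a prime $p$, the number $G_\mu(p)$ also counts the composition series of the abelian
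group $\bigoplus_i\Z/p^{\mu_i}$. Counting these is therefore $\sP$-hard for every fixed
$p$.

(4) The hardness proof applies verbatim to every algebraic number $q\neq\pm1$ having a
conjugate of absolute value at least $1$. It does not cover the remaining nonzero
algebraic numbers, such as $q=1/2$, and it says nothing about approximating $G_\mu(q)$
within a constant factor.
\end{remark}

\end{document}
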